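# Frobenius divisibility for the indicators of group-theoretical fusion categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Natale computed the second Frobenius–Schur indicators of group-theoretical fusion categories, and Schauenburg extended her formula to all degrees. We show that, in all degrees and for arbitrary cocycles, these indicators satisfy congruences that generalize Frobenius's theorem on the equation $x^n=h$. We also prove a sharp $p$-adic bound for the indicators of the regular object. As a consequence, $\gcd(n,\dim H)$ divides $\nu_n(H)$ for every group-theoretical semisimple Hopf algebra $H$. This proves Shimizu's conjecture for that class, and in particular for all semisimple Hopf algebras of prime power dimension.

## 1. Introduction

We work over $\mathbb C$. Divisibility refers to the ring of all algebraic integers.

Let $G$ be a finite group, $\omega$ a 3-cocycle on $G$, $F\le G$ a subgroup, and $\psi$ a 2-cochain on $F$ with $d\psi=\omega|_F$. The group-theoretical category $\mathcal C=\mathcal C(G,\omega,F,\psi)$ is the category of $\mathbb C_\psi F$-bimodules in $\mathrm{Vec}_G^\omega$. It has dimension $|G|$. Cochains are normalized and, without loss of generality, take values in roots of unity.

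Write $\nu_n(M)$ for the $n$-th Frobenius–Schur indicator of an object $M$, and put
$$\nu_n(\mathcal C)=\sum_{M\text{ simple}}\dim(M)\,\nu_n(M).$$
If $\mathcal C=\operatorname{Rep}H$, this is the indicator $\nu_n(H)$ of the regular representation.

### Previous results

- Natale [Na] found a normalization of $(\omega,\psi)$ and used it to compute $\nu_2(M)$.
- Schauenburg [Sc] computed $\nu_n(M)$ for all $n$, using that normalization.
- Ng and Schauenburg [NS, Theorem 9.2] showed that the Frobenius–Schur exponent $\operatorname{FSexp}\mathcal C$ is the least common multiple of the numbers $|C|\cdot\operatorname{ord}[\omega|_C]$, for $C\le G$ cyclic.
- Li [Li, Corollary 3.7] recently proved that $\operatorname{FSexp}\mathcal C$ divides $\dim\mathcal C$ when $\mathcal C$ has a fiber functor. This is Kashina's conjecture for group-theoretical Hopf algebras.
- Shimizu [Sh1] computed $\nu_n(\mathcal C)$. He conjectured that, for every semisimple Hopf algebra $H$, *each divisor $n$ of $\dim H$ divides $\nu_n(H)$*; see [Sh1, §6] and [Sh2, §4]. For group algebras this is Frobenius's theorem. He verified the conjecture for various families, obtained partial results, and observed that it fails for quasi-Hopf algebras.

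Li's theorem gives the case $n=\dim H$ of Shimizu's conjecture for group-theoretical $H$. To my knowledge, the conjecture for general $n$ was open for this class.

### New results

Fix $g\in G$ and put $S=F\cap gFg^{-1}$. Let $\mathrm{Irr}_g$ be the set of simple objects supported on $FgF$. These correspond to the irreducible projective characters $\chi_M$ of $S$ for a certain 2-cocycle (see §2).

**Theorem A.** *For all $n\ge1$ and $h\in S$,*
$$\gcd(n,|C_S(h)|)\quad\text{divides}\quad\sum_{M\in\mathrm{Irr}_g}\nu_n(M)\,\chi_M(h).$$
*In particular, $\gcd(n,|F|)$ divides $\sum_{M\in \mathrm{Irr}_g}\dim(M)\nu_n(M)$.*

By orthogonality, these sums determine the individual indicators. For trivial cocycles, Theorem A reduces to congruences of the kind proved by Frobenius [Fr] and P. Hall [Ha].

**Theorem B.** *Let $p$ be a prime and $v$ any extension of the $p$-adic valuation to $\overline{\mathbb Q}$, with $v(p)=1$. Put $r=v(n)$, $N=v(\dim\mathcal C)$ and $f=v(\operatorname{FSexp}\mathcal C)$. Then*
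$$v(\nu_n(\mathcal C))\ge\min(r,\,N-\delta),\qquad
\delta=\begin{cases}0&f\le r,\\ (f-r)/2&f>r,\ p\text{ odd},\\ (f-r+1)/2&f>r,\ p=2.\end{cases}$$

The bound is attained in each of the three cases (§8).

**Theorem C.**

1. *If $\operatorname{FSexp}\mathcal C$ divides $\dim\mathcal C$, then $\gcd(n,\dim\mathcal C)$ divides $\nu_n(\mathcal C)$ for all $n$.*
2. *If $H$ is a group-theoretical semisimple Hopf algebra or a twisted double $D^\omega(G)$, then $\gcd(n,\dim H)$ divides $\nu_n(H)$ for all $n$.*
3. *If $\dim\mathcal C$ is a power of an odd prime, the converse of (1) holds.*

Part (2) covers all abelian extensions (see [Na, §6.1]). It also covers all semisimple Hopf algebras of prime power dimension, since these are group-theoretical [DGNO]. We do not settle Shimizu's conjecture for Hopf algebras that are not group-theoretical.

## 2. The indicator formula

We follow the conventions of [Sc]. Put
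$$\pi_n(x)=\prod_{i=0}^{n-1}\omega(x,x^i,x).$$
For a bimodule $M$ and $a\in F$, let $\lambda_a$ and $\rho_a$ denote the left and right actions of $a$. For $s\in F\cap xFx^{-1}$, put $c_s=\rho_{x^{-1}sx}^{-1}\lambda_s\in\operatorname{End}(M_x)$. For $M\in\mathrm{Irr}_g$, define $\chi_M(s)=\operatorname{Tr}(c_s|M_g)$. Then $\dim M=[F:S]\chi_M(1)$.

A gauge change $(\omega,\psi)\mapsto(\omega\,d\eta,\psi\,\eta|_F)$ gives an equivalent category. On $M_x$ it multiplies $\lambda_a$ by $\eta(a,x)$ and $\rho_a$ by $\eta(x,a)$. It therefore multiplies $\chi_M(h)$ by a root of unity independent of $M$, so Theorem A is gauge invariant. It multiplies $\pi_n(x)$ by $\eta(x,x^n)/\eta(x^n,x)$.

By Natale's normalization [Na, Proposition 4.2], in the mirror form used in [Sc], a gauge change makes the data *adapted*: $\psi=1$ and $\omega|_{G\times G\times F}=1$. For adapted data, $\omega(a,b,c)$ depends on $c$ only through $cF$. The $\chi_M$ are then the irreducible characters of the twisted group algebra of $S$ with multiplication $u_su_t=\omega(s,t,g)u_{st}$.

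For adapted data, Schauenburg's formula [Sc, Theorem 4.2] reads
$$\overline{\nu_n(M)}=\frac1{|S|}\sum_{x\in gF,\ x^n\in S}\pi_n(x)\chi_M(x^n).\tag{2.1}$$
He states it for $\nu_n(M)$, using the inverse $\pi_{-n}(x)u_{x^{-n}}$ of $\pi_n(x)u_{x^n}$. He also proves [Sc, Lemma 2.3 and §4] that, for $s\in S$ and $x$ as in (2.1),
$$u_s\,\pi_n(x)u_{x^n}\,u_s^{-1}=\pi_n(sxs^{-1})\,u_{sx^ns^{-1}}.\tag{2.2}$$

Put
$$\Sigma(h)=\sum_{x\in gF,\ x^n=h}\pi_n(x).$$
By (2.2), the element $z=\sum_h\Sigma(h)u_h$ is central. By (2.1), $\overline{\nu_n(M)}=\chi_M(z)/|S|$. Taking the trace of $zu_h^{-1}$ in the regular representation gives
$$\sum_{M\in\mathrm{Irr}_g}\nu_n(M)\chi_M(h)=\overline{\Sigma(h)}.\tag{2.3}$$

Define
$$\Theta_n(x)=\begin{cases}\pi_n(x)&x^n=1,\\0&\text{otherwise.}\end{cases}$$
This function depends only on the class $[\omega]$. Its values on solutions of $x^n=1$ are compatible with pullback along homomorphisms. In particular it is a class function. Taking $h=1$ in (2.3) and summing over double cosets recovers Shimizu's formula
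$$\overline{\nu_n(\mathcal C)}=\sum_{x\in G}\Theta_n(x).\tag{2.4}$$

## 3. Proof of Theorem A

We adapt Brauer's method [Br] of partitioning the solutions of $x^n=h$ into cosets. The new point is that, on each coset, $\pi_n$ is a constant times a character.

**Lemma 3.1.** *Let $A$ be a central subgroup of a group $U$, with $U/A$ a finite $p$-group of order dividing $n$. Let $\sigma\in\operatorname{Aut}U$ satisfy $\sigma(A)=A$ and $\sigma^n=1$. Then*
$$\mathcal N_n^\sigma(u)=u\,\sigma(u)\cdots\sigma^{n-1}(u)$$
*defines a homomorphism $U\to A$.*

*Proof.* First let $n$ be a power of $p$, and induct on $|U/A|$. The case $U=A$ is clear. Otherwise choose a $\sigma$-stable normal subgroup $U_0\supseteq A$ of index $p$. Then $\sigma$ acts trivially on $U/U_0$. By induction, $\Phi=\mathcal N_{n/p}^{\sigma^p}:U_0\to A$ is a homomorphism.

For $u\in U$ and $w\in U_0$, telescoping gives
$$\Phi\big(uw\,\sigma^p(u)^{-1}\big)=u\Phi(w)u^{-1}=\Phi(w).$$
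Comparing with the case $w=1$ yields $\Phi(uwu^{-1})=\Phi(w)$. Thus $\Phi$ kills $[U,U_0]$, which equals $[U,U]$ because $U/U_0$ is cyclic. The map $\mathcal N_p^\sigma:U\to U_0$ is multiplicative modulo $[U,U]$. Hence $\mathcal N_n^\sigma=\Phi\circ\mathcal N_p^\sigma$ is a homomorphism.

In general write $n=p^rn'$ with $p\nmid n'$. Then $\Phi=\mathcal N_{p^r}^{\sigma^{n'}}:U\to A$ is a homomorphism. So is $\mathcal N_n^\sigma=\prod_{i<n'}\Phi\circ\sigma^i$. ∎

**Lemma 3.2.** *Let $\omega$ be adapted, and let $x\in G$ satisfy $h=x^n\in F$. Let $K\le C_F(h)$ be a $p$-group normalized by $x$, with $|K|$ dividing $n$. Suppose that $\omega(k,h,x)=\omega(h,k,x)$ for all $k\in K$. Then $(kx)^n=h$ for all $k\in K$, and $k\mapsto\pi_n(kx)/\pi_n(x)$ is a homomorphism $K\to\mathbb C^\times$.*

*Proof.* Put $Q=K\langle x\rangle$ and $B=K\langle h\rangle\le F$. Then $B$ is normal in $Q$, and $Q/B$ is generated by $x$ and has order dividing $n$.

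On the vector space with basis $(e_b)_{b\in Q}$, define $L_ae_b=\omega(a,b,x)e_{ab}$ for $a\in Q$. For $y\in Kx=xK$ we have
$$L_y^ne_1=\pi_n(y)e_{y^n}.\tag{3.1}$$
Let $A$ be the group of invertible diagonal operators whose entries are constant on cosets of $B$. The cocycle identity gives
$$L_aL_b=L_{ab}D_{a,b},\qquad D_{a,b}e_c=\frac{\omega(a,b,cx)}{\omega(a,b,c)}e_c,$$
and $D_{a,b}\in A$. Each $L_a$ normalizes $A$, and centralizes it if $a\in B$. Hence $U=\bigcup_{k\in K}L_kA$ is a central extension of $K$ by $A$, normalized by $X=L_x$. Let $\sigma$ be conjugation by $X$.

We claim that $\sigma^n=1$ on $U$. Since $X^n\in L_hA$, for $u\in L_kA$ we have $[X^n,u]=[L_h,L_k]\in A$. Its entry at $e_1$ is $1$, because $L_hL_ke_1=L_kL_he_1$ by hypothesis. Applying this to the conjugates of $u$ by powers of $X$ shows that the entry at every $e_{x^i}$ is $1$. So $[X^n,u]=1$.

By Lemma 3.1, $\mathcal N(u)=(uX)^nX^{-n}$ is a homomorphism $U\to A$. The entries of $\mathcal N(D_{a,b})$ telescope to $1$. The same holds for the conjugates of $D_{a,b}$ by powers of $X$. Therefore $k\mapsto\mathcal N(L_k)$ is a homomorphism.

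Since $L_{kx}=L_k\,\sigma(D_{k,x})^{-1}X$, we obtain $L_{kx}^n=\mathcal N(L_k)X^n$. Apply this to $e_1$ and use (3.1). It shows that $(kx)^n=h$, and that $\pi_n(kx)/\pi_n(x)$ is the entry of $\mathcal N(L_k)$ at $e_h$. ∎

Taking $F=K$ and $h=1$ gives a statement for arbitrary cocycles.

**Corollary 3.3.** *Let $K$ be a $p$-subgroup with $[\omega|_K]=1$ and $|K|$ dividing $n$. If $x$ normalizes $K$ and $x^n=1$, then $k\mapsto\Theta_n(xk)/\Theta_n(x)$ is a homomorphism $K\to\mathbb C^\times$.*

*Proof of Theorem A.* Assume the data are adapted. By (2.3), it suffices to show that $|P|$ divides $\Sigma(h)$ for every $p$-subgroup $P\le C_S(h)$ of order dividing $n$.

We may assume $\Sigma(h)\ne0$. Since $z$ is central, $u_h$ then commutes with $u_s$ for all $s\in C_S(h)$. By (2.2), $\pi_n$ is invariant under conjugation by $P$ on the set $\Omega=\{x\in gF:x^n=h\}$.

For $x\in\Omega$, let $K_x$ be the largest subgroup of $P$ normalized by $x$. By Lemma 3.2, $K_xx\subseteq\Omega$, and the sum of $\pi_n$ over $K_xx$ is $0$ or $|K_x|\pi_n(x)$. If $y\in K_xx$, then $K_y=K_x$. So these cosets partition $\Omega$, and $P$ permutes them by conjugation.

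The stabilizer of $K_xx$ is $K_x$. Indeed, if $u\in P$ and $uxu^{-1}\in K_xx$, then $x$ normalizes $\langle K_x,u\rangle$, so $u\in K_x$. Each orbit of cosets therefore contributes $0$ or $|P|\pi_n(x)$ to $\Sigma(h)$.

The last assertion of the theorem follows by taking $h=1$ and multiplying by $[F:S]$. ∎

## 4. Theorem B: reduction to $p$-groups

On a cyclic group $\langle x\rangle$ of order $d$, every 3-cocycle is cohomologous to one of the form
$$(x^a,x^b,x^c)\mapsto\exp\Big(\frac{2\pi i\,\ell a}{d}\Big\lfloor\frac{b+c}d\Big\rfloor\Big),\qquad 0\le a,b,c<d.$$
For this cocycle,
$$\Theta_n(x^a)=\exp(2\pi i\,\ell a^2n/d^2)\qquad\text{if }d\mid an.\tag{4.1}$$
The following rules, valid in any finite group, follow at once.

- **(R1)** If $g^n=1$, then $\Theta_n(g^u)=\Theta_n(g)^{u^2}$ and $\Theta_{kn}(g)=\Theta_n(g)^k$.
- **(R2)** $\Theta_n(g^k)=\Theta_{kn}(g)^k$. If $g^{kn}=1$, this equals $\Theta_{k^2n}(g)$.
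- **(R3)** $\Theta_n(xy)=\Theta_n(x)\Theta_n(y)$ for commuting $x,y$ of coprime orders.
- **(R4)** $\Theta_n$ is identically $1$ on $G$ if and only if $\operatorname{FSexp}\mathcal C$ divides $n$. This uses [NS, Theorem 9.2].

We prove the following in §§5–7.

**Proposition 4.1.** *Let $P$ be a group of order $p^N$ with a 3-cocycle such that $\Theta_{p^f}$ is identically $1$. Let $n=p^r$, and let $\delta$ be as in Theorem B. Then*
$$v\Big(\sum_{g\in P}\Theta_n(g)\Big)\ge\min(r,N-\delta).$$

*Deduction of Theorem B.* Write $n=p^rn'$. On $p$-elements, $\Theta_n$ is the function $\Theta_{p^r}$ of the cocycle $\omega^{n'}$. By Proposition 4.1, the mean of $\Theta_n$ over any $p$-subgroup of $G$ has valuation at least $\mu=\min(r-N,-\delta)$.

We use a standard fact. In any finite group $L$, the characteristic function of the set of $p$-elements is a $\mathbb Z_{(p)}$-linear combination of characters $\operatorname{Ind}_Q^L1$, with $Q$ a $p$-subgroup.

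To see this, let $\xi$ be the permutation character on the cosets of a Sylow $p$-subgroup. Its values are prime to $p$ on $p$-elements and zero elsewhere. So the characteristic function is $1-\prod_a(1-\xi/a)$, where $a$ runs over the nonzero values of $\xi$. Each positive power of $\xi$ is a permutation character whose point stabilizers are $p$-groups. This proves the fact.

By (R3), with $y$ running over representatives of the classes of $p'$-elements,
$$\frac1{|G|}\sum_{g\in G}\Theta_n(g)=\sum_y\Theta_n(y)\cdot\frac1{|C_G(y)|}\sum_{\substack{x\in C_G(y)\\ x\text{ a }p\text{-element}}}\Theta_n(x).$$
By the fact above and Frobenius reciprocity, each term has valuation at least $\mu$. This holds for every choice of $v$, so (2.4) gives Theorem B. ∎

## 5. Setup for $p$-groups

In §§5–7 we keep the notation of Proposition 4.1. Congruences, divisibility and integrality refer to the valuation ring of $v$. If $f\le r$, the sum in the proposition equals $|P|$. So assume $f>r$.

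### Truncated sums

For $Q\le P$ and $0\le 2j\le r$, put
$$T_j(Q)=\sum_{g\in Q}\Theta_{n/p^{2j}}(g^{p^j})=\sum_{g\in Q,\ g^{n/p^j}=1}\Theta_n(g).$$
The two expressions agree by (R2). We must estimate $T_0(P)$.

### Averaging over generators

Let $\zeta$ be a root of unity of $p$-power order. Let $\operatorname{Av}\zeta$ be the mean of $\zeta^{u^2}$ over the units $u$ modulo a large power of $p$.

- For odd $p$, $\operatorname{Av}\zeta=0$ unless $\zeta^p=1$, and then it is a mean of $p-1$ roots of unity.
- For $p=2$, $\operatorname{Av}\zeta$ equals $\zeta$ if $\zeta^8=1$, and $0$ otherwise.

Thus $\operatorname{Av}\zeta$ is always integral. By (R1),
$$\text{the sum of }\Theta_n\text{ over the generators of a cyclic group of order }k\ge p\text{ is divisible by }k/p.\tag{5.1}$$

### A normal series

Call a $p$-group *exceptional* if it is cyclic, or if $p=2$ and it is a nonabelian dihedral, semidihedral or generalized quaternion group. Every other $p$-group has a normal subgroup isomorphic to $C_p\times C_p$ [Go, Theorem 5.4.10].

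We can therefore choose normal subgroups $1=E_0<E_1<\dots<E_t$ of $P$ such that:

- each $V_i=E_i/E_{i-1}$ is isomorphic to $C_p\times C_p$;
- $P/E_i$ is not exceptional for $i<t$;
- $P/E_t$ is exceptional.

The group $E_i$ has order $p^{2i}$ and exponent dividing $p^i$.

Every $p$-th power in $P$ centralizes all the $V_i$. The operator $1+y+\dots+y^{p-1}=(y-1)^{p-1}$ vanishes on $V_i$ if $p$ is odd or if $y$ centralizes $V_i$. In these cases $(ye)^p\in y^pE_{i-1}$ for $e\in E_i$. Iterating gives
$$(ye)^{p^i}=y^{p^i}\quad(e\in E_i),\qquad\text{if $p$ is odd, or if $p=2$ and $y$ is a square.}\tag{5.2}$$

Let $P_0=P$ if $P/E_t$ is cyclic. Otherwise let $P_0/E_t$ be a cyclic subgroup of index $2$ in $P/E_t$. Choose a cyclic subgroup $C$ with $P_0=CE_t$. Then
$$[P_0:C]=[E_t:E_t\cap C]\ge p^t.\tag{5.3}$$

**Lemma 5.1.** $v\big([P_0:C]\,T_0(C)\big)\ge\min(r,N-\delta)$. *If $p$ is odd, then $T_0(C)\neq0$.*

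*Proof.* Let $|C|=p^s$ and $b=\max(s-r,0)$. On $C$, the function $\Theta_n$ is supported on the subgroup $\langle y\rangle$ of index $p^b$. There $\Theta_n(y^a)=\zeta^{a^2}$, where $\zeta$ has some order $p^\kappa$. By (4.1), either $\kappa=0$ or $\kappa\le f-r-2b$.

If $\kappa=0$, then $T_0(C)/|C|=p^{-b}$. If $\kappa>0$, we use the classical evaluation of quadratic Gauss sums. For odd $p$, the mean of $\zeta^{a^2}$ has valuation $-\kappa/2$. For $p=2$, it is zero or has valuation $-(\kappa-1)/2$.

Thus $v(T_0(C)/|C|)$ is at least $\min(r-s,-\delta)$ for odd $p$, and at least $\min(r-s,1-\delta)$ for $p=2$. Now multiply by $|P_0|$. ∎

## 6. Odd primes

Let $p$ be odd and $\zeta_p=e^{2\pi i/p}$. We need two elementary facts.

**(F1)** *A polynomial function of degree at most $2$ on $V=\mathbb F_p^2$ that is invariant under a $p$-group $Y$ of linear maps factors through $V/[V,Y]$.*

Indeed, invariance under $(a,b)\mapsto(a+b,b)$ forces the coefficients of $a^2$, $ab$ and $a$ to vanish.

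**(F2)** *On an elementary abelian $p$-group $W$, we have $\Theta_p=\zeta_p^{\,q}$ for a quadratic form $q$. If $W$ has rank at most $2$, then $[\omega]\mapsto q$ is a bijection onto the quadratic forms.*

Indeed, $H^3(W,\mathbb C^\times)$ is killed by $p$, so it is a quotient of $H^3(W,\mathbb F_p)$. The latter is spanned by the classes $a\cup\beta b$ and $a\cup b\cup c$, where $a,b,c$ are linear forms and $\beta$ is the Bockstein. Direct substitution gives $q=ab$ for the first kind and $q=\binom p2abc=0$ for the second. In ranks $1$ and $2$, the source and target of this surjection have the same order, namely $p$ and $p^3$.

**Lemma 6.1.** *Let $0\le j<t$, let $m\ge p$ be a power of $p$, and put $\phi_j(g)=\Theta_m(g^{p^j})$. By (5.2), this is a class function on $P/E_j$. Suppose $g^{p^jm}=1$. Then*
$$\phi_j(ge)=\phi_j(g)\,\zeta_p^{\,q(e)}\qquad(e\in V_{j+1}),$$
*where:*

1. *$q$ is a polynomial of degree at most $2$, if $m=p$ and $g$ centralizes $V_{j+1}$;*
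2. *$q$ is linear, if $m\ge p^2$ and $g$ centralizes $V_{j+1}$;*
3. *$q$ is linear, if $m\ge p^2$ and $\langle g^p\rangle$ contains an element $z\in E_{j+1}\setminus E_j$.*

*Proof.* We induct on $j$.

*The case $j=0$.* Put $V=V_1$. Pull $\omega$ back to $Q=V\rtimes\langle x\rangle$, where $x$ has order $m$ and maps to $g$. In case (1), $Q$ is elementary abelian and (F2) applies.

Now let $m\ge p^2$. By (F1) and (F2), $[\omega|_V]$ is inflated from a class on $V/[V,x]$. Inflate that class to a class $[\omega_0]$ on $Q$, along the map $Q\to V/[V,x]$ that kills $x$. Since $p^2\mid m$, (4.1) shows that replacing $\omega$ by $\omega/\omega_0$ does not change $\Theta_m$. The new class is trivial on $V$. Corollary 3.3 now gives (2) and (3).

*The inductive step.* Let $j\ge1$. Work in $Y=\langle g\rangle E_{j+1}/E_{j-1}$, and put $V=V_j$ and $y=g^p$. Since $y$ centralizes $V$, induction gives
$$\phi_{j-1}(yw)=\phi_{j-1}(y)\zeta_p^{\,q_0(w)}\qquad(w\in V).$$
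Here $q_0$ has degree at most $2$, and is linear if $m\ge p^2$. We then have $q(e)=q_0\big(g^{-p}(ge)^p\big)$.

In cases (1) and (2), $Y/V$ is abelian. Every conjugate of $g$ in $Y$ has the form $gw$ with $w\in V$, and $(gw)^p=g^p$. So $y$ is central in $Y$, and $q_0$ is $Y$-invariant. By (F1), $q_0$ factors through $V/[V,Y]$.

The group $Y/[V,Y]$ has class at most $2$, and its derived subgroup is killed by $p$. Since $p$ is odd, its $p$-th power map is a homomorphism. Hence $q(e)=q_0(e^p)$, where $e\mapsto e^p$ is a linear map $V_{j+1}\to V/[V,Y]$. This proves (1) and (2).

In case (3), the coset $yV$ is stable under conjugation by $Y$. Since $\phi_{j-1}$ is a class function, the linear form $q_0$ is $Y$-invariant. Factor out $\ker q_0$, so that the image of $V$ is central. Let $X$ be the image of $E_{j+1}$. As above, the $p$-th power map on $X$ is a homomorphism, with values in the image of $V$.

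For $e\in X$, the commutator $[e,g]=e^{-1}e^g$ lies in the image of $\langle z\rangle V$, so it commutes with $g$. Therefore
$$[e,g^p]=[e,g]^p=(e^p)^{-1}(e^p)^g=1.$$
Thus $z$ is central in $X$. The image of $\langle z\rangle V$ is then a central subgroup of index $p$, so $X$ is abelian. Consequently $e\mapsto g^{-p}(ge)^p=e^{g^{p-1}}\cdots e^ge$ is a homomorphism on $X$, and $q$ is linear. ∎

We record one more observation. If $g$ does not centralize $V_{j+1}$, then $V_{j+1}$ acts by conjugation on the coset $gV_{j+1}\subseteq P/E_j$ with orbits of size $p$. Hence, in that case,
$$\sum_{e\in V_{j+1}}\phi_j(ge)\ \text{ is $p$ times a sum of roots of unity of $p$-power order.}\tag{6.1}$$

**Lemma 6.2.** *If $j<t$ and $2j+2\le r$, then $T_j(P)\equiv T_{j+1}(P)\pmod n$.*

*Proof.* Put $m=n/p^{2j}\ge p^2$. The difference $T_j(P)-T_{j+1}(P)$ is the sum of $\phi_j$ over the elements of order $p^jm$. By (5.2), these elements form a union of cosets of $E_{j+1}$.

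Let $gE_{j+1}$ be one of these cosets, and let $k$ be its order in $P/E_{j+1}$. Then $k\ge m/p$. The sum of $\phi_j$ over this coset has the form $p^a\sum_i\zeta_i$, where the $\zeta_i$ are roots of unity of $p$-power order and $a$ is as follows.

- If $k\ge m$, take $a=2j+1$, by Lemma 6.1(2) or (6.1).
- If $k=m/p$, then $g^k\in E_{j+1}$ has order $p^{j+1}$, so it is not in $E_j$. Take $a=2j+2$, by Lemma 6.1(3).

For $u$ prime to $p$, the $u$-th power map is a bijection $gE_{j+1}\to g^uE_{j+1}$. By (R1), the $\varphi(k)$ cosets that generate $\langle gE_{j+1}\rangle$ together contribute $\varphi(k)\,p^a\sum_i\operatorname{Av}\zeta_i$. In both cases this is divisible by $p^{2j}m=n$. ∎

*Proof of Proposition 4.1 for odd $p$.* Put $j=\min(t,\lfloor r/2\rfloor)$. By Lemma 6.2, $T_0(P)\equiv T_j(P)\pmod n$. There are three cases.

*Case $r=2j$.* The summand of $T_j(P)$ is constant on cosets of $E_j$, which has order $n$. So $n$ divides $T_j(P)$.

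*Case $r=2j+1$ and $j<t$.* Take $m=p$. Each sum $\sum_{e\in V_{j+1}}\phi_j(ge)$ is divisible by $p$. When $g$ does not centralize $V_{j+1}$, this is (6.1). Otherwise, by Lemma 6.1(1) and diagonalization, a nonzero such sum is a root of unity times a product of two one-variable Gauss sums, each of valuation at least $1/2$. So $n=p^{2j+1}$ divides $T_j(P)$.

*Case $r>2t$.* Here $j=t$. By (5.2) and $P=CE_t$,
$$T_t(P)=[P:C]\,T_t(C).\tag{6.2}$$
By (5.1), $T_t(C)\equiv T_0(C)\pmod{n/p^t}$. By (5.3), it follows that $T_0(P)\equiv[P:C]\,T_0(C)\pmod n$. Lemma 5.1 finishes the proof. ∎

## 7. The prime 2

Call a function on a 2-group *admissible* if its values are integral and its value at $g$ depends only on the conjugacy class of $\langle g\rangle$. Below, $k$ and $m$ denote powers of $2$.

**Lemma 7.1.** *Let $R$ be a non-exceptional 2-group and $Z\le R$ a cyclic subgroup of order $k$. Then the size of*
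$$\Omega=\{g\in R:\langle g^2\rangle\text{ is conjugate to }Z\}$$
*is divisible by $\max(4,2k)$.*

*Proof.* For $k=1$, this is the classical fact that the number of solutions of $g^2=1$ in a non-exceptional 2-group is divisible by $4$. See the Alperin–Feit–Thompson theorem [Is, Theorem 4.9], together with [Go, Theorem 5.4.5].

Let $k\ge2$. The set $\Omega$ is a union of sets of generators of cyclic groups of order $2k$, and each such set has $k$ elements. If $Z$ is not normal, it has an even number of conjugates, which contribute equally. So assume that $Z$ is normal. Its involution $z$ is then central.

Suppose $k=2$. We may assume $z$ is a square. The classical Frobenius–Schur count gives
$$\#\{g:g^2=1\}-|\Omega|=\sum_{\chi\in\operatorname{Irr}R}\nu_2(\chi)\big(\chi(1)-\chi(z)\big).$$
Real linear characters are trivial on $z$, and the other linear characters have $\nu_2=0$. Nonlinear characters have even degree and satisfy $\chi(z)=\pm\chi(1)$. So the right side is divisible by $4$, and hence so is $|\Omega|$.

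Suppose $k\ge4$. There is a normal four-subgroup $V$ containing $z$. Indeed, take any normal four-subgroup; if it misses $z$, use $\langle z,z'\rangle$, where $z'$ is an involution of that subgroup central in $R$.

For $e\in V$ we have $(ge)^2\in g^2\langle z\rangle$, so $\Omega$ is a union of cosets of $V$. Its image in $R/V$ consists of elements of order $k$ and is closed under odd powers. So $4\cdot k/2$ divides $|\Omega|$. ∎

**Lemma 7.2.** *Let $0\le j\le t$ and let $w$ be admissible on $P$. Then $\sum_{g\in P}w(g^{2^j})$ is divisible by $4^j$. If $k\ge2$ and $w$ vanishes on elements of order less than $k$, the sum is divisible by $4^jk/2$.*

*Proof.* For $j=0$, group the elements by the cyclic subgroup they generate.

For $j\ge1$, let $R=P/E_{j-1}$, which is not exceptional. By (5.2), the rule $w'(\bar g^2)=w(g^{2^j})$ defines a function on the squares of $R$. Extended by zero, it is admissible. If $\bar g^2$ has order less than $k$, so does $g^{2^j}$. The sum equals $4^{j-1}\sum_{\bar g\in R}w'(\bar g^2)$, and Lemma 7.1 applies. ∎

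Let $\Theta_m^*(h)$ be the mean of $\Theta_m$ over the generators of $\langle h\rangle$. It equals $\Theta_m(h)$ if $\Theta_m(h)^8=1$, and $0$ otherwise. This function is admissible, and we may replace $\Theta$ by $\Theta^*$ in every $T_j$.

**Lemma 7.3.** *For $m\ge2$ there are admissible functions $a_m$ and $b_m$ such that*
$$\Theta^*_m(h)=a_m(h^2)+2b_m(h),$$
*with $b_m$ supported on elements of order $m$. For $m\ge4$ we can take $a_m=\Theta^*_{m/4}+a'_m$, with $a'_m$ admissible and supported on elements of order $m/2$.*

*Proof.* For $m=2$, let $a_2$ be the characteristic function of the identity. This works because $\Theta_2=\pm1$ on involutions.

For $m\ge4$, fix a square root of each fourth root of unity. If $y$ has order $m/2$ and $\Theta_{m/2}(y)^4=1$, let $a'_m(y)$ be the chosen square root of $\Theta_{m/2}(y)$. Otherwise put $a'_m(y)=0$. This function is admissible by (R1).

If $h$ has order $m$, then $\Theta_m(h)^2=\Theta_{m/2}(h^2)$ by (R2), so $a_m(h^2)=\pm\Theta_m^*(h)$. For all other $h$, (R2) gives $a_m(h^2)=\Theta_m^*(h)$. ∎

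*Proof of Proposition 4.1 for $p=2$.* Suppose $j<t$ and $m=n/4^j\ge4$. By Lemmas 7.3 and 7.2,
$$T_j(P)-T_{j+1}(P)=\sum_ga_m'(g^{2^{j+1}})+2\sum_gb_m(g^{2^j})\equiv0\pmod n.$$
So $T_0(P)\equiv T_j(P)\pmod n$ for $j=\min(t,\lfloor r/2\rfloor)$.

If $r=2j$, then $n$ divides $T_j(P)$ by Lemma 7.2. If $r=2j+1$ and $j<t$, the same lemma shows that $n$ divides
$$T_j(P)=\sum_ga_2(g^{2^{j+1}})+2\sum_gb_2(g^{2^j}).$$

It remains to treat $r>2t$. Put $m=n/4^t\ge2$ and $\Psi(g)=a_m(g^{2^{t+1}})$. By Lemmas 7.2 and 7.3,
$$T_0(P)\equiv\sum_{g\in P}\Psi(g)\pmod n.$$
By (5.2), $\Psi(g)$ depends only on $g^2E_t$. In particular, $\sum_{P_0}\Psi=[P_0:C]\sum_C\Psi$.

The admissible function $\Psi-\Theta_n^*$ vanishes on elements of order less than $n/2^t$. It is divisible by $2$ on elements of order $n/2^t$. Grouping generators gives $\sum_C\Psi\equiv T_0(C)\pmod{n/2^t}$. By (5.3),
$$T_0(P)\equiv[P_0:C]\,T_0(C)+\Delta\pmod n,\qquad\Delta=\sum_{g\in P\setminus P_0}\Psi(g).$$
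By Lemma 5.1, it suffices to show that $v(\Delta)\ge\min(r,N-\delta)$. Note that $\delta\ge1$.

If $P/E_t$ is cyclic, then $\Delta=0$. If it is dihedral or quaternion, all its elements outside $P_0/E_t$ have the same square. Then $v(\Delta)\ge N-1$, which suffices.

If $P/E_t$ is semidihedral, then $N\ge2t+4$. The elements outside $P_0/E_t$ have order at most $4$, and their squares take two values equally often. Hence
$$\Delta=2^{N-2}\big(\Psi(g_1)+\Psi(g_2)\big),$$
where $g_1$ and $g_2$ have order at most $2^{t+2}$. The bound $v(\Delta)\ge N-2$ suffices unless $r\ge N-1$ and $f-r\le2$.

In that remaining case $n/2^t\ge2^{t+3}$, so $\Psi(g_i)=\Theta_n^*(g_i)$. By (R1), $\Theta_n(g_i)$ is a $2^{f-r}$-th root of unity, so it equals $\Theta_n^*(g_i)$.

- If $f-r=1$, the sum of two signs is even. So $v(\Delta)\ge N-1=N-\delta$.
- If $f-r=2$, the sum of two fourth roots of unity is divisible by $1+i$. So $v(\Delta)\ge N-\frac32=N-\delta$. ∎

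This completes the proof of Theorem B.

## 8. Proof of Theorem C, and sharpness

**(1)** For each prime we have $f\le N$. If $r\ge f$, then $\delta=0$. If $r<f$, then $\delta\le f-r$, so $N-\delta\ge r$. In both cases Theorem B gives $v(\nu_n(\mathcal C))\ge\min(r,N)$. This holds for all $p$ and all $v$, which proves (1).

**(2)** By [Os], $\operatorname{Rep}D^\omega(G)$ is group-theoretical with underlying group $G\times G$. Every element of this group has order dividing $|G|$. By (4.1), $\Theta_{|G|^2}$ is identically $1$, so (1) applies.

For a Hopf algebra, the hypothesis of (1) is Li's theorem. We include a short proof for completeness.

A fiber functor gives a subgroup $\Gamma$ with $G=F\Gamma$ and $[\omega|_\Gamma]=1$ [Os]. For each $p$, some Sylow $p$-subgroup of $G$ is a product of Sylow subgroups of $F$ and $\Gamma$ [Hu, VI.4.6]. By (R1), (R3) and (R4), it suffices to prove the following claim: if a $p$-group $P=AB$ is a product of two subgroups on which $[\omega]$ is trivial, then $\Theta_{|P|}$ is identically $1$ on $P$.

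This is clear if $P=A$ or $P=B$. Otherwise choose maximal subgroups $M_1\supseteq A$ and $M_2\supseteq B$, which are necessarily distinct. The subgroup
$$P_1=M_1\cap M_2=(A\cap M_2)(B\cap M_1)$$
has index $p^2$ and contains every $p$-th power. By induction and (R2), $\Theta_{|P|}(g)=\Theta_{|P_1|}(g^p)=1$.

**(3)** Let $G=P$ be a $p$-group with $p$ odd, and let $n=|P|$. Suppose that $\operatorname{FSexp}\mathcal C$ does not divide $n$.

In the notation of §5, every element has order dividing $|P/E_t|\,p^t=n/p^t$. So $T_0=T_t$ on both $P$ and $C$. By (6.2), which holds whenever $2t\le r$, and Lemma 5.1, we get $T_0(P)=[P:C]T_0(C)\ne0$.

By (R4), $T_0(P)/n$ is a mean of roots of unity that are not all equal. It is thus a nonzero algebraic number all of whose conjugates have absolute value less than $1$. Such a number is not an algebraic integer, so $n$ does not divide $\nu_n(\mathcal C)$. ∎

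**Sharpness of Theorem B.** The following examples use (2.4) and (4.1).

- Let $G$ be cyclic of order $p^N$ and $\omega=1$. Then $v(\nu_{p^r})=\min(r,N)$.
- Let $G$ be cyclic of odd order $p^N$, and let $[\omega]$ generate $H^3(G,\mathbb C^\times)$. Then $f=2N$, and $v(\nu_{p^r})=r/2=N-\delta$ for all $r\le2N$.
- Let $G=Q_8$, and let $[\omega]$ generate $H^3(Q_8,\mathbb C^\times)\cong\mathbb Z/8$. It restricts to a generator on each cyclic subgroup. So $f=4$ and $\nu_8=2-6=-4$, which has valuation $2=N-\delta$. The extra term $1/2$ at the prime $2$ is therefore necessary.
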